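\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}[1]{\textup{(M$_{#1}$)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp smoothing properties of transition semigroups\\ for SDEs with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

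\begin{document}
\maketitle

\begin{abstract}
We study stochastic differential equations in $\R^d$ driven by the sum of a subordinated Wiener process $W\circ T$ and an independent L\'evy process, where $T$ is a strictly increasing pure-jump subordinator. We show that every Feller solution is strong Feller, for every Borel drift and with no further condition on $T$. The same holds for non-degenerate multiplicative noise, and for every L\'evy measure with infinite absolutely continuous part. For each $1\le p\le\infty$ we then find the necessary and sufficient condition on $T$ for the semigroup to map $L_p(\R^d)$ to bounded continuous functions for all bounded continuous drifts. Finally, we show that the first result does not extend to all strong Feller L\'evy noises, even if the drift is smooth.
\end{abstract}

\section{Introduction}
We are concerned with the regularizing effect of the transition semigroup $P_tf(x)=\E f(X^x_t)$ of the equation
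\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+dZ_t,\qquad X_0=x\in\R^d .
\end{equation}
Here $Z=Y+\xi$ and $Y=W\circ T$, where the Wiener process $W$, the strictly increasing pure-jump subordinator $T$ and the L\'evy process $\xi$ are independent.

Kusuoka and Marinelli \cite[Theorems 4.1 and 4.5]{KM} proved that a Feller weak solution of \eqref{eq:sde} is strong Feller if $s\mapsto\E T_s^{-1/2}$ is integrable near zero and $b$ is continuous and bounded. When $\xi=0$ they allow polynomial growth of $b$, at the price of a further moment condition. They also proved \cite[Theorem 4.2]{KM} that $P_t$ maps $L_p$ to $C_b$ if $\xi=0$, $b\in C_b$, and $s\mapsto\E T_s^{-1/2-d/(2p)}$ is integrable near zero. For $\alpha$-stable $Y$ these conditions amount to $\alpha>1$ and to $\alpha>1+d/p$, respectively.

Our first result, Theorem \ref{thm:SF}, is that the hypotheses on $b$ and on the moments of $T$ can all be dropped: \emph{every Feller solution of \eqref{eq:sde} is strong Feller}. The drift need not be continuous or locally bounded, and uniqueness is not assumed. The noise may be multiplied by a non-degenerate Borel matrix, and it may be any L\'evy process whose L\'evy measure has infinite absolutely continuous part.

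Negative moments of $T$ do govern the $L_p$ theory. Consider the conditions
\begin{align*}
&\M{1} && \int_0^1\E T_s^{-1/2}\,ds<\infty,\\
&\M{p},\ 1<p<\infty, && \lim_{s\to0}s\,\E T_s^{-1/2}=0,\\
&\M{\infty} && \limsup_{s\to0}s\,\E T_s^{-1/2}<\infty .
\end{align*}
Our second result, Theorem \ref{thm:iff}, is that for each $1\le p\le\infty$ \emph{condition \M{p} is necessary and sufficient for all Feller solutions with $b\in C_b$ to map $L_p$ to $C_b$}. In particular, the integral condition of \cite{KM} characterizes the boundedness of the transition densities.

By a theorem of Hawkes \cite{Haw}, a L\'evy process is strong Feller if and only if its laws at positive times are absolutely continuous. One would therefore hope that Theorem \ref{thm:SF} holds for every such noise. This is supported by a theorem of Nourdin and Simon \cite{NS}: if $d=1$ and $b$ is of class $C^1$ with bounded derivative, then $X_t$ is absolutely continuous whenever $Z_t$ is. Our third result, Theorem \ref{thm:cex}, shows that \emph{for $d\ge2$ a drift in $C_b^\infty$ can destroy the strong Feller property of a L\'evy process}.

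Let us compare these statements with the literature. The strong Feller property has been obtained from derivative formulas \cite{Zh}, from Malliavin calculus \cite{DPSZ,Kul}, from Harnack inequalities \cite{WW2,WZ}, from couplings \cite{LW,XZ}, and by perturbation of the generator \cite{KK}. These works either impose smoothness, monotonicity or a modulus of continuity on the drift, or require the noise to dominate it. Several of them give quantitative bounds or allow degenerate noise, which Theorem \ref{thm:SF} does not. Its proof combines two known ideas. One is to isolate a single absolutely continuous jump, as done in \cite{FG} for the existence of densities and in \cite{WW1} for the strong Feller property of linear equations. The other is that uniform absolute continuity upgrades the Feller property to the strong one \cite{SW}. What frees us from assumptions on $b$ is that the reference measure is built from $P_t$ itself. Lebesgue measure would not do, because the transition probabilities can have atoms.

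For stable noise there are two-sided density estimates when $\alpha>1$ \cite{BJ}, and also when $\alpha\le1$ and $b$ is sufficiently H\"older continuous \cite{MZ}. The role of the threshold $\alpha=1$ goes back to \cite{TTW}. The sufficiency of \M{p} is proved below by perturbation arguments in the tradition of \cite{TTW,Kom,KM}. The main point is that the three conditions are also necessary, with no scaling assumption on $T$.

Section \ref{sec:prel} contains preliminaries, and Section \ref{sec:noise} the estimates on the noise. The positive results are proved in Section \ref{sec:main}, and their optimality in Section \ref{sec:opt}. Section \ref{sec:cex} gives the counterexample.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation and terminology}
We write $\B_b$ and $C_b$ for the spaces of bounded Borel and bounded continuous functions, $p'$ for the exponent conjugate to $p$, and $\lesssim$ for an inequality up to a constant. The Wiener process is standard; any non-degenerate covariance reduces to this case by a linear change of variables. The density of $W_t$ is $p_t$. The L\'evy measure of $Z$ is $\nu$, its semigroup is $P^Z$, and $\E e^{i\ip{\zeta}{Z_t}}=e^{-t\Psi(\zeta)}$.

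We shall also consider the equation
\begin{equation}\label{eq:mult}
dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dZ_t,\qquad X_0=x .
\end{equation}
A weak solution is a c\`adl\`ag adapted process $X^x$, on a filtered space for whose filtration $Z$ is a L\'evy process, such that $\int_0^t|b(X^x_s)|\,ds<\infty$ and the equation holds for all $t$. A \emph{Markovian solution} is a family $(X^x)_{x\in\R^d}$ of weak solutions which are Markov processes in their natural filtrations, with a common transition semigroup $(P_t)$. It is a \emph{Feller solution} if $P_tC_b\subseteq C_b$ for all $t$. By right continuity, a Feller solution is strong Markov for the usual augmentation of its natural filtration.

The operator $P_t$ is \emph{strong Feller} if $P_t\B_b\subseteq C_b$. It is \emph{$L_p$-strong Feller} if it defines a bounded operator from $L_p$ to $C_b$. For $p=\infty$ this means that $P_t$ is strong Feller and all the measures $P_t(x,\cdot)$ are absolutely continuous.

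For $\Re z>0$ let $R_z=\int_0^\infty e^{-zt}P^Z_t\,dt$ and $U_z=\int_0^\infty e^{-zt}P_t\,dt$. For a Markovian solution of \eqref{eq:sde} with $b$ bounded, It\^o's formula applied to $e^{-zt}R_zf(X_t)$ gives
\begin{equation}\label{eq:ito}
U_z\bigl(f-\ip{b}{\nabla R_zf}\bigr)=R_zf,\qquad f\in C_b^2 .
\end{equation}

\subsection{Subordinators}
We have $\E e^{-\lambda T_t}=e^{-t\Phi(\lambda)}$ with $\Phi(\lambda)=\int(1-e^{-\lambda s})\,m(ds)$. The L\'evy measure $m$ is infinite, which is equivalent to $T_t>0$ for $t>0$. The L\'evy measure of $Y$ has the density $\int p_s\,m(ds)$, so it is absolutely continuous and infinite. The characteristic exponent of $Y$ is $\psi(|\zeta|)$, where $\psi(r)=\Phi(r^2/2)$. The function $\psi$ increases to infinity, and $\psi(r)/r^2$ decreases. Moreover, $\Re\Psi(\zeta)\ge\psi(|\zeta|)$.

\begin{lemma}\label{lm:M}
Conditions \M{1}, \M{p} with $1<p<\infty$, and \M{\infty} are respectively equivalent to
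\[
\int_1^\infty\frac{dr}{\psi(r)}<\infty,\qquad
\lim_{r\to\infty}\frac{r}{\psi(r)}=0,\qquad
\limsup_{r\to\infty}\frac{r}{\psi(r)}<\infty .
\]
Each of them implies the next.
\end{lemma}
\begin{proof}
By Tonelli's theorem, $g(s):=\int_0^\infty e^{-s\psi(r)}\,dr=\sqrt{\pi/2}\;\E T_s^{-1/2}$. Integrating in $s$ gives the first equivalence. For $s=1/\psi(r)$ one has $sg(s)\ge e^{-1}r/\psi(r)$. Conversely, if $\psi(r)\ge ar$ for $r\ge r_0$, then $sg(s)\le sr_0+1/a$. This proves the other two equivalences. Finally, $r/\psi(r)\le2\int_{r/2}^r du/\psi(u)$.
\end{proof}

\subsection{Pathwise solutions}
Call $b\in C_b$ \emph{admissible} if, for every c\`adl\`ag $w$, the equation $y_t=w_t+\int_0^tb(y_s)\,ds$ has at most one solution. By the compactness argument in Peano's theorem, the solution then exists, is a measurable non-anticipating function of $w$, and is continuous in $w$ for locally uniform convergence. Hence \eqref{eq:sde} has a unique solution, and it is a Feller solution.

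A drift in $C_b$ is admissible if it is locally Lipschitz, or if it is dissipative, that is, $\ip{b(x)-b(y)}{x-y}\le0$. If $b$ has Lipschitz constant $L$, and $\tilde y$ is any solution for the data $(\tilde b,\tilde w)$, then Gronwall's lemma yields
\begin{equation}\label{eq:gron}
\sup_{s\le t}|\tilde y_s-y_s|\le e^{Lt}\Bigl(t\|\tilde b-b\|_\infty+\sup_{s\le t}|\tilde w_s-w_s|\Bigr).
\end{equation}

\section{Smoothing properties of the noise}\label{sec:noise}
In this section we assume \M{\infty}. By Lemma \ref{lm:M},
\[
\kappa(\lambda):=\sup_{r\ge0}\frac{r}{\lambda+\psi(r)}
\]
is finite for $\lambda\ge1$. It tends to zero as $\lambda\to\infty$ if \M{p} holds for some $p<\infty$. The density of $Z_s$ is $p^Z_s=\E\,p_{T_s}(\cdot-\xi_s)$. By scaling and by Fourier inversion,
\begin{equation}\label{eq:pZ}
\|\nabla p_s^Z\|_{L_1}\lesssim\E T_s^{-1/2},\qquad
\|p_s^Z\|_\infty\le\int e^{-s\psi(|\zeta|)}\,d\zeta\lesssim s^{-d},\qquad 0<s\le1 .
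\end{equation}

\begin{prop}\label{prop:res}
Let $1<p<\infty$. There are $C,\gamma>0$ such that, whenever $\Re z\ge1$,
\[
\|\nabla R_z\|_{L_p\to L_p}\le C\kappa(\Re z),\qquad \|R_z\|_{L_p\to L_p}\le C|z|^{-\gamma}.
\]
\end{prop}
\begin{proof}
Write $z=\lambda+i\tau$. The operator
\[
\mathcal TF(t,x)=\int_0^\infty e^{-\lambda s}\,\E\nabla_xF(t+s,x+Y_s)\,ds
\]
is the Fourier multiplier on $\R^{1+d}$ with symbol $a(u,\zeta)=i\zeta/(\lambda-iu+\psi(|\zeta|))$. The inequality $v^ke^{-v}\le k!(1-e^{-v})$ gives $|r^k\Phi^{(k)}(r)|\le k!\,\Phi(r)$. Hence $|\partial^\alpha_\zeta\psi(|\zeta|)|\lesssim\psi(|\zeta|)|\zeta|^{-|\alpha|}$, and
\[
|\partial_u^k\partial_\zeta^\alpha a(u,\zeta)|\le C_{k,\alpha}\,\kappa(\lambda)\,|u|^{-k}|\zeta|^{-|\alpha|}.
\]
By the Marcinkiewicz multiplier theorem \cite[Corollary 6.2.5]{Gra}, the norm of $\mathcal T$ on $L_p(\R^{1+d})$ is at most $C\kappa(\lambda)$.

We incorporate $\xi$ by a random translation, a device used for instance in \cite{KP}. Let $f\in C_c^\infty$ and $F(t,x)=1_{[0,n]}(t)e^{-i\tau t}f(x+\xi_t)$. Apply $\mathcal T$ with the path of $\xi$ fixed, and then average over $\xi$. For $0\le t\le n$ this gives
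\[
\E\bigl[\mathcal TF(t,x-\xi_t)\bigr]=e^{-i\tau t}\int_0^{n-t}e^{-zs}P_s^Z\nabla f(x)\,ds .
\]
By Minkowski's inequality, the norm of the left side in $L_p([0,n]\times\R^d)$ is at most $C\kappa(\lambda)n^{1/p}\|f\|_{L_p}$. For each $t$, the norm of the right side in $L_p(\R^d)$ is at least $\|\nabla R_zf\|_{L_p}-e^{t-n}\|\nabla f\|_{L_p}$. Dividing by $n^{1/p}$ and letting $n\to\infty$ proves the first estimate.

Next, $|z+\Psi(\zeta)|\gtrsim|z|^{1/2}$. This is clear if $|\Psi(\zeta)|\le|z|/2$. Otherwise $|z|\lesssim(1+|\zeta|)^2$, while $\Re(z+\Psi(\zeta))\ge1+\psi(|\zeta|)\gtrsim1+|\zeta|$. The second estimate thus holds for $p=2$. It follows for all $p$ by interpolation, as $R_z$ is a contraction on $L_1$ and on $L_\infty$.
\end{proof}

\section{Smoothing for the SDE}\label{sec:main}
\subsection{The strong Feller property}
Suppose that the absolutely continuous part $j(z)\,dz$ of $\nu$ is infinite. Let $S$ be a Lebesgue null set carrying the singular part of $\nu$, and put
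\begin{equation}\label{eq:Bn}
B_n=\{z\notin S:\ 1/n\le|z|\le n,\ j(z)\le n\}.
\end{equation}
On $B_n$ the measure $\nu$ has a density bounded by $n$, and $\nu(B_n)\uparrow\infty$.

\begin{thm}\label{thm:SF}
Let $Z$ be a L\'evy process whose L\'evy measure has infinite absolutely continuous part, for instance $Z=W\circ T+\xi$. Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to GL_d(\R)$ be Borel, with $\sigma$ and $\sigma^{-1}$ locally bounded. Then, for every Feller solution of \eqref{eq:mult} and every $t>0$, $P_t$ is strong Feller. Moreover, $x\mapsto P_t(x,\cdot)$ is continuous in total variation.
\end{thm}
\begin{proof}
Fix $t>0$, $x_0\in\R^d$ and $\eps>0$, and let $O$ be the open unit ball centered at $x_0$. For $X=X^x$ set
\[
\tau=\inf\{s>0:\ X_{s-}\in O,\ \Delta Z_s\in B_n\}.
\]
Since $\Delta Z_s=\sigma(X_{s-})^{-1}\Delta X_s$, this is a stopping time of the augmented natural filtration of $X$.

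We first show that $\tau\le t$ with high probability. Let $0<\delta\le t$. By the compensation formula,
\[
1\ge\P(\tau\le\delta)=\nu(B_n)\,\E\int_0^{\tau\wedge\delta}1_O(X_s)\,ds .
\]
Therefore
\[
\P(\tau>t)\le\frac{\E(\tau\wedge\delta)}{\delta}\le\frac1{\delta\,\nu(B_n)}+\frac1\delta\int_0^\delta P_s(x,O^c)\,ds .
\]
By right continuity of the paths, we can choose $\delta$ so that the last term is less than $\eps$ at $x=x_0$. This term is upper semicontinuous in $x$, by the Feller property and Fatou's lemma, because $O^c$ is closed. Fixing $n$ large, we obtain $\P(\tau>t)<2\eps$ for all $x$ in a neighborhood $V$ of $x_0$.

By the assumption on $\sigma$, there is a finite measure $\eta$, a multiple of Lebesgue measure on a ball, such that
\[
\int_{B_n}h(y+\sigma(y)z)\,\nu(dz)\le\int h\,d\eta
\]
for all $y\in O$ and all Borel $h\ge0$. Define the finite measure
\[
\rho=\int_0^t\!\!\int P_s(y,\cdot)\,\eta(dy)\,ds ,
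\]
which does not depend on $x$. The strong Markov property and the compensation formula give, for $h\ge0$,
\begin{align*}
\E[h(X_t);\tau\le t]&=\E[P_{t-\tau}h(X_\tau);\tau\le t]\\
&\le\E\int_0^t1_O(X_s)\int_{B_n}P_{t-s}h\bigl(X_s+\sigma(X_s)z\bigr)\,\nu(dz)\,ds
\le\int h\,d\rho .
\end{align*}
Hence $P_th\le2\eps\|h\|_\infty+\int h\,d\rho$ on $V$.

Given $f\in\B_b$ with $|f|\le1$, choose $g\in C_b$ with $|g|\le1$ and $\int|f-g|\,d\rho<\eps$. Then $|P_tf-P_tg|\le5\eps$ on $V$, and $P_tg$ is continuous. It follows that
\[
\limsup_{x\to x_0}|P_tf(x)-P_tf(x_0)|\le10\eps ,
\]
so $P_t$ is strong Feller. Finally, $P_t=P_{t/2}P_{t/2}$, and a product of two strong Feller kernels is continuous in total variation \cite[Chapter 1, \S5]{Rev}.
\end{proof}

\begin{rmk}
For $Z=W\circ T+\xi$ the only remaining hypotheses on \eqref{eq:sde} are the Feller property and $T_t>0$. The first is implied by the conclusion. The second is needed already when $b=0$ and $\xi=0$.
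\end{rmk}

\begin{coroll}
Let $Z$ be as in Theorem \ref{thm:SF}, and let $b$ and $\sigma:\R^d\to GL_d(\R)$ be continuous. If weak existence and uniqueness in law hold for \eqref{eq:mult} for every $x$, then $P_t$ is strong Feller for all $t>0$.
\end{coroll}
\begin{proof}
A well-posed martingale problem with continuous characteristics defines a Markov process whose law depends continuously on the starting point; see \cite[\S III.2 and Theorem IX.4.8]{JS}. So Theorem \ref{thm:SF} applies.
\end{proof}

\subsection{The $L_p$-strong Feller property}
We return to equation \eqref{eq:sde}, with $Z=Y+\xi$ and $\xi$ arbitrary.

\begin{thm}\label{thm:Lp}
Let $1\le p<\infty$, assume \M{p}, and let $b$ be bounded and Borel. Then, for every Markovian solution of \eqref{eq:sde} and every $t>0$, $P_t$ is $L_p$-strong Feller.
\end{thm}
\begin{proof}
Let first $p>1$. Choose $p=q_0<\dots<q_k=q<\infty$ with $q>d$ and $1/q_i-1/q_{i+1}<1/d$. Write $Bu=\ip{b}{\nabla u}$. By Proposition \ref{prop:res} there is $\lambda\ge1$ such that $\|b\|_\infty\|\nabla R_z\|_{L_{q_i}\to L_{q_i}}\le1/2$ for all $i$ and all $z$ with $\Re z=\lambda$. For these $z$, the operator
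\[
G_z=R_z\sum_{l\ge0}(BR_z)^l
\]
maps each $L_{q_i}$ to $W^1_{q_i}$, uniformly in $z$, and its norm on $L_p$ is $O(|z|^{-\gamma})$. Since $W^1_{q_i}\hookrightarrow L_{q_{i+1}}$ and $W^1_q\hookrightarrow C_b$, there is $n$ such that
\begin{equation}\label{eq:Gn}
\|G_z^n\|_{L_p\to C_b}\lesssim|z|^{-2},\qquad\Re z=\lambda .
\end{equation}

We now identify $G_z$ with $U_z$. Fix $x$, let $\mu$ be the finite measure $U_\lambda(x,\cdot)$, and put $\mu_\eps=\mu*p_\eps\in L_{q'}$. Apply \eqref{eq:ito} with $z=\lambda$ and $f=\phi*p_\eps$, where $\phi\in C_c^\infty$. We have $|BR_\lambda f|\le\|b\|_\infty|\nabla R_\lambda\phi|*p_\eps$, and $R_\lambda$ is bounded from $L_q$ to $C_b$. Hence
\[
\Bigl|\int\phi\,\mu_\eps\Bigr|\le C\|\phi\|_{L_q}+\tfrac12\|\phi\|_{L_q}\|\mu_\eps\|_{L_{q'}} ,
\]
so that $\|\mu_\eps\|_{L_{q'}}\le2C$. Letting $\eps\to0$, we obtain $|U_zf(x)|\le U_\lambda|f|(x)\le2C\|f\|_{L_q}$. Thus \eqref{eq:ito} extends by density to all $f\in L_q$, and $U_z=G_z$ on $L_q$.

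For $f\in C_c^\infty$ it follows that
\[
G_z^nf(x)=U_z^nf(x)=\int_0^\infty e^{-zt}\frac{t^{n-1}}{(n-1)!}P_tf(x)\,dt .
\]
By \eqref{eq:Gn}, Fourier inversion, and right continuity in $t$,
\[
P_tf(x)=\frac{(n-1)!}{2\pi t^{n-1}}\int_\R e^{(\lambda+i\tau)t}\,G^n_{\lambda+i\tau}f(x)\,d\tau,\qquad t>0 .
\]
So $P_tf\in C_b$ and $\|P_tf\|_\infty\le C_t\|f\|_{L_p}$. The measures $P_t(x,\cdot)$ therefore have densities bounded in $L_{p'}$, and the assertion follows by density of $C_c^\infty$ in $L_p$.

Let now $p=1$. By Lemma \ref{lm:M} and the first part, $P_tC_c^\infty\subseteq C_b$. It is thus enough to show that the $P_t(x,\cdot)$ have densities bounded uniformly in $x$. By the semigroup property, we need only do so for small $t$. For $\phi=p_\eps(\cdot-y)$, It\^o's formula gives
\[
\E\phi(X_t)=\E P^Z_{t/2}\phi(X_{t/2})+\int_0^{t/2}\E\ip{b}{\nabla P_s^Z\phi}(X_{t-s})\,ds .
\]
Hence the bounded function $v(t)=\sup_y\E\,p_\eps(X_t-y)$ satisfies
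\[
v(t)\le\|p^Z_{t/2}\|_\infty+\|b\|_\infty\int_0^{t/2}\|\nabla p_s^Z\|_{L_1}\,v(t-s)\,ds .
\]
Let $\delta\le1$ and $K=\sup_{t\le\delta}t^dv(t)$. By \eqref{eq:pZ}, $K\le C+CK\int_0^\delta\E T_s^{-1/2}\,ds$, with $C$ independent of $x$, $\eps$ and $\delta$. For $\delta$ small, \M{1} yields $K\le2C$. Letting $\eps\to0$ shows that $P_t(x,\cdot)$ has a density bounded by $2Ct^{-d}$ for $t\le\delta$.
\end{proof}

\begin{thm}\label{thm:Linf}
Assume \M{\infty}, and let $b$ be continuous. Then, for every Feller solution of \eqref{eq:sde} and every $t>0$, $P_t$ is $L_\infty$-strong Feller.
\end{thm}
\begin{proof}
By Theorem \ref{thm:SF}, we only have to show that $P_t(x,E)=0$ for every Lebesgue null set $E$. The same theorem implies that $t\mapsto P_t(x,E)=P_{t-s}(P_s1_E)(x)$ is right continuous for $t>0$. So it suffices to prove that $X=X^x$ almost surely spends zero time in $E$.

Let $\tau$ be the $k$-th time at which $\Delta Z\in B_n$, where $B_n$ is given by \eqref{eq:Bn} and $\nu(B_n)>0$. The jump $\Delta Z_\tau$ is independent of $X_{\tau-}$. Hence the law $\mu_0$ of $X_\tau$ has a bounded density, which lies in $L_2$. For $v\in\mathbb Q^d$ and $\eta=1/(2\kappa(1))$, set
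\begin{align*}
a_t&=\bigl(b(X_{\tau+t})-v\bigr)1_{\{|b(X_{\tau+t})-v|\le\eta\}},\\
\tilde X_t&=X_\tau+vt+\int_0^ta_s\,ds+Z_{\tau+t}-Z_\tau .
\end{align*}
Consider the measures $\mu=\E\int_0^\infty e^{-t}\delta_{\tilde X_t}\,dt$ and $J=\E\int_0^\infty e^{-t}a_t\,\delta_{\tilde X_t}\,dt$, which satisfy $|J|\le\eta\mu$. By It\^o's formula, their characteristic functions are related by
\[
\bigl(1+\Psi(\zeta)-i\ip{v}{\zeta}\bigr)\hat\mu(\zeta)=\hat\mu_0(\zeta)+i\,\zeta\cdot\hat J(\zeta).
\]
Thus $|\hat\mu|\le|\hat\mu_0|+\kappa(1)|\hat J|$. Plancherel's theorem gives
\[
\|\mu*p_\eps\|_{L_2}\le\|\mu_0\|_{L_2}+\tfrac12\|\mu*p_\eps\|_{L_2}.
\]
Hence $\mu\in L_2$, and $\tilde X$ almost surely spends zero time in $E$.

There are countably many pairs $(\tau,v)$, and the times $\tau$ are almost surely dense in $\R_+$. Since $b$ is continuous, every continuity time $t>0$ of $X$ admits such a pair with $\tau<t$ and $|b(X_s)-v|\le\eta$ on $[\tau,t]$. For this pair $X_t=\tilde X_{t-\tau}$. So $\{t:X_t\in E\}$ is covered by countably many null sets.
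\end{proof}

\section{Optimality of the moment conditions}\label{sec:opt}
Let $A$ be the generator of $Y$, that is, the multiplier with symbol $-\psi(|\zeta|)$. We begin by constructing periodic drifts with highly concentrated invariant densities. The harmonic function used in the proof is familiar from the theory of conjugate functions, and the passage from martingales to lacunary frequencies follows Bourgain \cite{Bou}. Norms on tori refer to normalized Lebesgue measure.

\begin{lemma}\label{lm:per}
Let $d=1$, $q>1$, and $c:=\liminf_{r\to\infty}\psi(r)/r<\infty$. Put $K=1+c\tan\frac{\pi}{2q}$. For every $R>0$ there are smooth $2\pi$-periodic functions $\rho>0$ and $\beta$ such that $\rho$ has mean one and
\[
\|\rho\|_{L_q}>R,\qquad|\beta|\le K,\qquad A\rho=(\beta\rho)' .
\]
\end{lemma}
\begin{proof}
Let $S$ be the convex sector $\{z\ne0:|\arg z|<\pi/(2q)\}$. With $\theta_1,\theta_2,\dots$ independent and uniform on the circle, define the $S$-valued martingale
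\[
F_0=1,\qquad F_n=F_{n-1}+\tfrac12\dist(F_{n-1},\partial S)\,e^{i\theta_n}.
\]
The function $h(z)=\Re(z^q)$ is harmonic in $S$ and vanishes on $\partial S$. In particular, $\E h(F_n)=1$. If $(F_n)$ were bounded in $L_q$, it would converge almost surely and in $L_q$. Its limit would lie on $\partial S$, because the increments tend to zero, and we would get $\E h(F_n)\to0$. Hence $(F_n)$ is unbounded in $L_q$. So is $(\Re F_n)$, since $|z|\lesssim\Re z$ on $S$.

Fix $n$ with $\|\Re F_n\|_{L_q}>R$, and regard $F_n$ as a continuous function on the $n$-torus. Take a Fej\'er mean $F$ of $F_n$ with $\|\Re F\|_{L_q}>R$. By convexity, $F$ takes values in a compact subset of $S$. It is a finite sum
\[
F(\theta)=1+\sum_{k\ne0}a_ke^{i\ip{k}{\theta}},
\]
in which the last non-zero entry of each $k$ equals $1$.

The monotonicity of $\psi(r)$ and of $\psi(r)/r^2$ implies that $\psi(r')/\psi(r)\to1$ as $r'/r\to1$. So there is a sequence of integers $l\to\infty$ along which $\psi(l+j)/(l+j)\to c$ for each fixed integer $j$. Choose $N_1,\dots,N_n$ successively from this sequence, each large enough. Then the integers $\ip{k}{N}$ are positive, and the ratios $c_k=\psi(\ip{k}{N})/\ip{k}{N}$ are as close to $c$ as we wish.

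Put $f(x)=F(N_1x,\dots,N_nx)$ and $\rho=\Re f$. The substitution $\theta=Nx$ preserves the mean of any given trigonometric polynomial if the $N_j$ grow fast enough. Approximating $(\Re F)^q$ uniformly by such a polynomial, we can ensure that $\|\rho\|_{L_q}>R$. Finally, $A\rho=J'$ with
\[
J(x)=-\Im\sum_{k\ne0}c_ka_ke^{i\ip{k}{N}x}.
\]
If the $c_k$ are close enough to $c$, then $|J+c\Im f|\le\min\Re F\le\rho$, and hence $|J|\le K\rho$. We take $\beta=J/\rho$.
\end{proof}

\begin{thm}\label{thm:iff}
Let $d\ge1$ and $1\le p\le\infty$. The following assertions are equivalent:
\begin{itemize}
\item[\textup{(a)}] $T$ satisfies \M{p};
\item[\textup{(b)}] for every $\xi$, every $b\in C_b$ and every Feller solution of \eqref{eq:sde}, $P_t$ is $L_p$-strong Feller for all $t>0$;
\item[\textup{(c)}] for $\xi=0$ and every admissible $b\in C_b$, $P_t$ is $L_p$-strong Feller for all $t>0$.
\end{itemize}
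\end{thm}
\begin{proof}
Theorems \ref{thm:Lp} and \ref{thm:Linf} show that (a) implies (b), and (b) clearly implies (c). Suppose that \M{p} fails and $\xi=0$. We construct an admissible drift for which the measures $P_t(x,\cdot)$, for some $t>0$, do not have densities bounded in $L_{p'}$.

Deleting the jumps of $T$ larger than one changes $\psi$ by a bounded function, so \M{p} still fails. The effect on $Y$ is to remove an independent compound Poisson process, of rate $c_0$, say. The new semigroup $P^0$ therefore satisfies $P_tf\ge e^{-c_0t}P_t^0f$ for $f\ge0$. We may thus assume that $T$ has bounded jumps, so that $Y_t$ has moments of all orders.

\medskip
\emph{The case $p=1$.} Put $k(x)=\int_0^\infty e^{-t}\,\E|\nabla p_{T_t}(x)|\,dt$. The integral of $k$ is a positive multiple of $\int_0^\infty e^{-t}\,\E T_t^{-1/2}\,dt=\infty$. On the other hand, $\int_{|x|>r}|\nabla p_s|\le\E|W_s|^2/(rs)=d/r$, so $k$ is integrable away from the origin. Hence there is a continuous nondecreasing $\beta:\R_+\to[0,1]$ with $\beta(0)=0$ and
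\begin{equation}\label{eq:div}
\int_{|x|\le1}\beta(|x|)k(x)\,dx=\infty .
\end{equation}
Let $b(x)=-\beta(|x|)x/|x|$. This drift is continuous, and it is dissipative because $-b$ is the gradient of a convex function.

The map $x\mapsto X_t^x$ is $1$-Lipschitz. It is onto by Brouwer's theorem, since $|X_t^x-x-Y_t|\le t$. So the preimage of a Borel subset $E$ of the unit ball has measure at least $|E|$, and it lies in the ball of radius $1+t+|Y_t|$. Choose $R$ with $\P(|Y_t|\le R-3)\ge1/2$ for $t\le2$. Then $\int_{|x|\le R}P_t(x,E)\,dx\ge|E|/2$ for $t\le2$. Consequently,
\[
\mu=\int_0^\infty e^{-s}\int_{|x|\le R}P_{1+s}(x,\cdot)\,dx\,ds
\]
dominates a positive multiple of Lebesgue measure on the unit ball.

If the $P_1(x,\cdot)$ had uniformly bounded densities, then $\mu$ would have a density bounded by some $C$. Since $R_1p_\eps\ge0$, \eqref{eq:ito} would give
\[
C\ge\int p_\eps\,d\mu\ge\int\ip{b}{\nabla R_1p_\eps}\,d\mu
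=\int\beta(|x|)\int_0^\infty e^{-t}\,\E|\nabla p_{T_t+\eps}(x)|\,dt\,\mu(dx).
\]
As $\eps\to0$, this contradicts \eqref{eq:div} by Fatou's lemma.

\medskip
\emph{The case $1<p<\infty$.} Fix $1<q<p'$. By Lemma \ref{lm:M}, Lemma \ref{lm:per} applies. Consider the drifts $b(x)=\beta(x_1)e_1$ that it provides for the various $R$, and let $Q=[0,2\pi]^d$. For each of them, $P_t$ preserves the periodic $C^2$ functions $\phi$, and $\int_Q\rho(x_1)(A\phi+\ip{b}{\nabla\phi})\,dx=0$. Hence
\begin{equation}\label{eq:inv}
\int_Q\rho(x_1)\phi(x)\,dx=\int_Q\rho(x_1)P_1\phi(x)\,dx .
\end{equation}

Suppose that the $P_1(x,\cdot)$ had densities $u_x$ bounded in $L_{p'}$, uniformly in $x$ and $R$. As $|X_1^x-x|\le K+|Y_1|$, the norms $\|u_x\|_{L_1(Q+2\pi k)}$, $k\in\mathbb Z^d$, decay faster than any power of $|k|$, uniformly in $x\in Q$ and $R$. By interpolation between $L_1$ and $L_{p'}$, the sum $\sum_k\|u_x\|_{L_q(Q+2\pi k)}$ is uniformly bounded. Thus $|P_1\phi|\lesssim\|\phi\|_{L_{q'}(Q)}$. Now \eqref{eq:inv} bounds $\|\rho\|_{L_q}$ independently of $R$, which is absurd.

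So there are smooth drifts $b_n$ with $|b_n|\le K$, points $x_n$, and functions $f_n\ge0$ with $\|f_n\|_{L_p}\le1$, such that $\E f_n(X_1^{x_n})>n$ for the drift $b_n$. By monotone convergence, this remains true if we keep only the paths that stay in a large ball $B(x_n,r_n)$ up to time $1$. After translations, the balls $B(x_n,r_n+1)$ are disjoint. Take a smooth $b$ with $|b|\le K$ and $b=b_n$ on $B(x_n,r_n)$ for all $n$. This drift is admissible, and its semigroup satisfies $P_1f_n(x_n)>n$ for all $n$.

\medskip
\emph{The case $p=\infty$.} Here $\liminf_{r\to\infty}\psi(r)/r=0$. By letting the drift act on the first coordinate alone, we may assume $d=1$. For admissible $b$, put $\mu_b=\int_0^1P_t(0,\cdot)\,dt$. It suffices to find $b$ such that $\mu_b$ charges a null set. If $V\in C^2$ has bounded first and second derivatives, then
\begin{equation}\label{eq:occ}
\int(AV+bV')\,d\mu_b=\E V(X_1^0)-V(0).
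\end{equation}

Suppose first that $\int|z|\,\nu(dz)<\infty$. There is an odd, nondecreasing $\beta\in C_b$, positive on $(0,\infty)$, with
\[
\int_0^\infty\frac{\nu(|z|>r)}{\beta(r)}\,dr\le\frac12 .
\]
Let $b=-\beta$ and $V(x)=\int_0^{|x|}dr/\beta(r)$. Then $V$ is subadditive and $\int V\,d\nu\le1/2$. So $V_\eps=V*p_\eps$ satisfies
\[
AV_\eps(x)=\int\bigl(V_\eps(x+z)-V_\eps(x)\bigr)\,\nu(dz)\le\tfrac12 .
\]
Since $V_\eps$ is a nondecreasing function of $|x|$, we have $\beta V_\eps'\ge0$, and \eqref{eq:occ} gives $\int\beta V_\eps'\,d\mu_b\le1/2$. Moreover, $\beta V'_\eps\to1$ off the origin as $\eps\to0$. Fatou's lemma yields $\mu_b(\{0\})\ge1/2$.

Suppose now that $\int|z|\,\nu(dz)=\infty$. The convex function $V(x)=\sqrt{(x-a)^2+w^2}$ satisfies $|V'|\le1$ and $AV\ge0$. On $[a-w,a+w]$ one has $AV\ge\int(|z|-2w)^+\,\nu(dz)$, by symmetry of $\nu$. Hence, by \eqref{eq:occ},
\begin{equation}\label{eq:small}
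\sup_{a\in\R,\ |b|\le1}\mu_b([a-w,a+w])\le\frac{2+\E|Y_1|}{\int(|z|-2w)^+\,\nu(dz)}\xrightarrow{w\to0}0 .
\end{equation}

We construct $b_n\in C_c^\infty$, with Lipschitz constants $L_n$, bounded open sets $O_n$, and numbers $\eta_n>0$, such that
\begin{gather*}
b_n=0\text{ on }O_n,\qquad\mu_{b_n}(O_n)>\tfrac12,\qquad\overline{O}_{n+1}\subset O_n,\qquad|O_{n+1}|\le\tfrac12|O_n|,\\
\|b_{n+1}-b_n\|_\infty\le\eta_{n+1}\le\tfrac12\eta_ne^{-nL_n}.
\end{gather*}
Start with $b_0=0$, $\eta_0=1$, and a large interval $O_0$. Given the $n$-th stage, choose $\delta>0$ and a finite union $O$ of open intervals with $\overline O\subset O_n$ and $\mu_{b_n}(O)>\frac12+2\delta$. By \eqref{eq:gron}, there is $\eta=\eta_{n+1}$, as small as required, such that $\mu_b(O)>\frac12+2\delta$ for all admissible $b$ with $\|b-b_n\|_\infty\le\eta$.

Take $\chi\in C_c^\infty(O_n)$ with $0\le\chi\le1$ and $\chi=1$ on $O$. Take also a smooth $\vartheta:\R_+\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac12+w,\infty)$. Put
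\[
b(x)=b_n(x)-\eta\chi(x)\sin(Nx)\,\vartheta(|\sin Nx|),\qquad V(x)=N^{-1}\chi(x)\cos(Nx).
\]
Since $b_n$ vanishes on the support of $\chi$,
\[
bV'=\eta\chi^2\sin^2(Nx)\,\vartheta(|\sin Nx|)+O(1/N).
\]
As $\psi(|N+s|)\le4\psi(N)+4\psi(|s|)$, we also have
\[
\|AV\|_\infty\lesssim\frac1N\int\psi(|N+s|)\,|\hat\chi(s)|\,ds\lesssim\frac{1+\psi(N)}{N}.
\]
Thus \eqref{eq:occ} gives
\[
\mu_b\bigl(O\cap\{|\sin Nx|\ge\tfrac12+w\}\bigr)\le C\,\frac{1+\psi(N)}N ,
\]
with $C$ independent of $N$ and $w$. The measure of $O_{n+1}:=O\cap\{|\sin Nx|<\frac12\}$ tends to $|O|/3$ as $N\to\infty$. We can therefore fix $N$ so that the right side above is less than $\delta$ and $|O_{n+1}|\le\frac12|O_n|$. By \eqref{eq:small}, we can then fix $w$ so that
\[
\mu_b\bigl(O\cap\{\tfrac12\le|\sin Nx|<\tfrac12+w\}\bigr)<\delta .
\]
The drift $b_{n+1}=b$ completes the induction.

Let now $b=\lim b_n$, so that $\|b-b_n\|_\infty\le2^{-n}e^{-nL_n}$. By \eqref{eq:gron}, every pathwise solution for $b$ is the limit of the solutions for $b_n$. Hence $b$ is admissible and $\mu_{b_n}\to\mu_b$ weakly. It follows that $\mu_b(\overline O_n)\ge1/2$ for all $n$, and $\mu_b$ charges the null set $\bigcap_n\overline O_n$.
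\end{proof}

\begin{ex}
Let $Y$ be rotationally invariant and $\alpha$-stable. Property (b) of Theorem \ref{thm:iff} holds for all $p$ if $\alpha>1$, only for $p=\infty$ if $\alpha=1$, and for no $p$ if $\alpha<1$.

Let instead $m(ds)=s^{-3/2}|\log s|^a1_{(0,1/2)}(s)\,ds$, so that $\psi(r)$ is comparable to $r(\log r)^a$ at infinity. Then (b) holds for $p=1$ if and only if $a>1$, for $1<p<\infty$ if and only if $a>0$, and for $p=\infty$ if and only if $a\ge0$.

In all these cases, and also for variance-gamma noise, Feller solutions are strong Feller at every positive time.
\end{ex}

\section{General L\'evy noise: a counterexample}\label{sec:cex}
We finally show that the hypothesis on $Z$ in Theorem \ref{thm:SF} cannot be replaced by the strong Feller property of $Z$. Our noise has jumps of many types, and the sum of two jumps of different types has a density. However, a sum of jumps multiplied by suitable distinct factors lies in a thin set. A small drift supported on that set will produce these factors.

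Let $\mathcal X$ be the set of triples $\theta=((\nu_l)_{l\ge1},b,y)$, where $\nu_l$ is a probability measure on $[0,2^{-l}]^2$, $b\in C_b^\infty(\R^2;\R^2)$, and $y\in\R^2$. Give $\mathcal X$ a complete metric inducing the product topology, with weak convergence for each $\nu_l$. To $\theta$ we associate equation \eqref{eq:sde} with noise
\[
Z_t=te_1+\sum_{l\ge1}Z_t^l ,
\]
where the $Z^l$ are independent compound Poisson processes with rate one and jump laws $\nu_l$. The jumps of $Z^l$ are said to be of \emph{type} $l$. We call $\theta$ \emph{$n$-smooth} if $\nu_1,\dots,\nu_n$ have densities in $C_c^\infty$ and $\nu_l=\delta_0$ for $l>n$.

A path \emph{avoids} a closed set $F$ if it stays at a positive distance from $F$ during $[0,1]$. Put
\begin{align*}
\mathcal A(F)&=\{\theta:\ \P(y+Z\text{ avoids }F)>2/3\},\\
\mathcal C(x,F)&=\{\theta:\ \P(X_1^x\in\operatorname{int}F)>2/3\}.
\end{align*}
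These sets are open. Indeed, along a convergent sequence in $\mathcal X$ we can use the same jump times and, by Skorokhod's representation, almost surely convergent jump sizes. The noises then converge uniformly on $[0,1]$, and so do the solutions, by \eqref{eq:gron}.

\begin{lemma}\label{lm:osc}
Let $f_1,\dots,f_n\in C_c^\infty(\R^2)$ be probability densities, and let $K\ge0$ be smooth and $1$-periodic with mean one. Let $\Sigma_1,\dots,\Sigma_n\subset\R$ be disjoint finite sets whose union is linearly independent over $\mathbb Q$. Put
\[
f_l^N(z)=f_l(z)\prod_{\omega\in\Sigma_l}K(N\omega z_2).
\]
As $N\to\infty$, $f_l^N\to f_l$ weakly as measures, and $f_k^N*f_l^N\to f_k*f_l$ in $L_1$ for $k\ne l$.
\end{lemma}
\begin{proof}
The product is an absolutely convergent series $\sum_\alpha c_{l,\alpha}e^{2\pi iN\alpha z_2}$, where $\alpha$ runs over the group generated by $\Sigma_l$, and $c_{l,0}=1$. The Riemann--Lebesgue lemma gives the first claim. Moreover,
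\[
f_k^N*f_l^N(x)=\sum_{\alpha,\alpha'}c_{k,\alpha}c_{l,\alpha'}\,e^{2\pi iN\alpha'x_2}\int f_k(z)f_l(x-z)\,e^{2\pi iN(\alpha-\alpha')z_2}\,dz .
\]
For $k\ne l$, one has $\alpha=\alpha'$ only if both vanish. So the sum converges to $f_k*f_l(x)$, boundedly and with supports in a fixed compact set.
\end{proof}

\begin{lemma}\label{lm:step}
Let $F$ be closed, and let $\theta=((\nu_l),b,y)\in\mathcal A(F)$ be $n$-smooth with $b=0$ off $F$. Let $\eps>0$. In every neighborhood of $\theta$ there is an $n$-smooth $\theta'=((\nu_l'),b',y')$ such that, for some closed $F'\supseteq F$,
\begin{gather*}
b'=0\text{ off }F',\qquad\theta'\in\mathcal A(F')\cap\mathcal C(y,F'),\\
\|\nu_k'*\nu_l'-\nu_k*\nu_l\|_{\mathrm{TV}}<\eps\quad\text{for }k<l\le n .
\end{gather*}
\end{lemma}
\begin{proof}
By translation we may assume $y=0$. For $M\in\mathbb N$ and $0<h<1/(2M)$, call the intervals
\[
I_j=\frac{j-1/2}{M}+[0,h],\qquad1\le j\le M^2,
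\]
\emph{gates}. The first coordinate of $Z$ is increasing, with unit speed between the jumps. Let $E$ be the event that, during $[0,1]$,
\begin{itemize}
\item $Z$ has at most $M$ jumps, and its range is at distance greater than $\delta$ from $F$;
\item its first coordinate is outside the gates just before and just after each jump, and at time $1$;
\item its first coordinate crosses a whole gate between any two consecutive jumps.
\end{itemize}
Take $\delta$ small, then $M$ large, then $h$ small. Since the jump times and sizes have densities, we obtain $\P(E)>2/3+\gamma$ for some $\gamma>0$. For fixed jump times, $E$ is an open condition on the jump sizes. So this inequality persists if $\nu_1,\dots,\nu_n$ are changed slightly in the weak topology.

We make $J=M^2+1$ successive changes. Each can be made as small as we wish, weakly for the $\nu_l$ and in total variation for their pairwise convolutions. Along the way we choose rational numbers $a_j\in(0,1/J)$ for $j<J$.

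At step $j\le J$, consider the set
\[
\Gamma=\Bigl\{\exp\sum_{i\in I}a_i:\ I\subseteq\{1,\dots,j-1\}\Bigr\}\subset[1,e].
\]
It is linearly independent over $\mathbb Q$, because $e$ is transcendental. Let $\mathcal H$ be the set of maps $H:\Gamma\to\{1,\dots,n\}$. Choose numbers $\omega_H>0$ such that the family $(\omega_Hg)_{H\in\mathcal H,\,g\in\Gamma}$ is linearly independent over $\mathbb Q$; almost every choice will do. Apply Lemma \ref{lm:osc} to the current densities, with $\Sigma_l=\{\omega_Hg:H(g)=l\}$ and with $K$ supported within distance
\[
\eta=\frac{\gamma}{8M(M+1)J\,\#\mathcal H}
\]
of the integers. Replace each $f_l$ by $f_l^N$, normalized. Here $N$ is so large that the change is small and $N\omega_H\delta\ge1$ for all $H$. Define
\begin{align*}
D_j&=\{s\in[0,2M]:\ \dist(N\omega_Hs,\mathbb Z)\le M\eta\text{ for some }H\},\\
D_j'&=\{s\in\R:\ \dist(N\omega_Hs,\mathbb Z)\le2M\eta\text{ for some }H\}.
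\end{align*}
Then $D_j'$ is a closed neighborhood of the compact set $D_j$, and
\begin{equation}\label{eq:thin}
|D_j'\cap I|\le8M\eta\,\delta\,\#\mathcal H=\frac{\gamma\delta}{(M+1)J}
\end{equation}
for every interval $I$ of length $\delta$.

Later steps only shrink the supports of the densities. So from now on every jump $z$ of type $H(g)$ satisfies $\dist(N\omega_Hgz_2,\mathbb Z)\le\eta$. Let $z^1,\dots,z^k$, with $0\le k\le M$, be jumps of arbitrary types, and let $g_1,\dots,g_k\in\Gamma$ be distinct. Choosing $H$ so that $H(g_i)$ is the type of $z^i$, we see that
\begin{equation}\label{eq:trap}
g_1z_2^1+\dots+g_kz_2^k\in D_j .
\end{equation}

If $j<J$, take a smooth $\phi_j\ge0$ supported in $I_j$ with integral one. Take also $\chi_j\in C_c^\infty(\R)$, supported in $D_j'$, with $\chi_j(s)=s$ on a neighborhood of $D_j$. Choose $a_j$ so small that $e^uD_j$ lies in that neighborhood for $0\le u\le a_j$, and that
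\[
c_j(x)=a_j\phi_j(x_1)\chi_j(x_2)\,e_2
\]
is as small as we wish in $C_b^\infty$. This ends step $j$.

Let $\nu_l'$ be the final laws, and let $Z$ now denote the corresponding noise. We may assume that $\P(E)>2/3+\gamma$ and that $c=\sum_jc_j$ satisfies $\|c\|_\infty<\delta$. Put
\[
b'=b+c,\qquad F'=F\cup\Bigl(\R\times\bigcup_{j\le J}D_j'\Bigr).
\]

Let $\bar X$ be the solution started at $0$ with drift $c$. Its first coordinate is that of $Z$. On $E$, each gate is either not visited during $[0,1]$, or crossed completely without jumps. We claim that crossing $I_j$ multiplies the second coordinate of $\bar X$ by $e^{a_j}$. Suppose this is true for the earlier gates. On entering $I_j$, the second coordinate is $\sum_ig_iz_2^i$, where $z^i$ is the $i$-th jump and $g_i$ is the product of the factors of the gates crossed since that jump. The $g_i$ are distinct, because a gate is crossed between any two jumps. By \eqref{eq:trap} the sum lies in $D_j$. The equation for the second coordinate is therefore linear during the crossing, and the claim follows.

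The same argument with $j=J$ shows that $\bar X_1\in\R\times D_J\subseteq\operatorname{int}F'$ on $E$. On $E$ the path $\bar X$ does not meet $F$, because $|\bar X-Z|<\delta$. Hence it is also the solution with drift $b'$. This proves $\theta'\in\mathcal C(0,F')$, whatever $y'$ is.

It remains to choose $y'$. On $E$, the second coordinate of $Z$ takes at most $M+1$ values during $[0,1]$. By \eqref{eq:thin}, the set of $s\in[0,\delta]$ for which $se_2+Z$ fails to avoid $F'$ then has measure at most $\gamma\delta$. By Fubini's theorem, there is $s\in[0,\delta]$ such that $se_2+Z$ avoids $F'$ with probability at least $\P(E)-\gamma>2/3$. We take $y'=se_2$.
\end{proof}

\begin{thm}\label{thm:cex}
Let $d\ge2$. There are a L\'evy process $Z$ in $\R^d$, with $Z_t$ absolutely continuous for all $t>0$, and a drift $b\in C_b^\infty$, such that the transition operator $P_1$ of \eqref{eq:sde} is not strong Feller.
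\end{thm}
\begin{proof}
It suffices to treat $d=2$, since independent coordinates can be added. Start with a $1$-smooth $\theta_1$ with zero drift, with $F_1=\emptyset$, and with a closed ball $\mathcal K_1$ centered at $\theta_1$.

Suppose that $\theta_n\in\mathcal A(F_n)$ is $n$-smooth, has drift vanishing off $F_n$, and is the center of a closed ball $\mathcal K_n$. Let $y_n$ be its last component. Lemma \ref{lm:step}, with $\eps=2^{-n}$, gives $F_{n+1}\supseteq F_n$ and a point $\theta'$ of the open set
\[
\mathcal O=\operatorname{int}\mathcal K_n\cap\mathcal A(F_{n+1})\cap\mathcal C(y_n,F_{n+1}).
\]
Replacing $\nu'_{n+1}=\delta_0$ by a nearby smooth law, we obtain an $(n+1)$-smooth $\theta_{n+1}\in\mathcal O$. Let $\mathcal K_{n+1}\subseteq\mathcal O$ be a closed ball centered at $\theta_{n+1}$, of positive radius at most $2^{-n}$.

The sequence $(\theta_n)$ converges to some $\theta=((\nu_l),b,y)$, which lies in every $\mathcal K_n$. For $k\ne l$, the measure $\nu_k*\nu_l$ is a limit in total variation of absolutely continuous measures, so it is absolutely continuous. For every $t>0$, almost surely at least two types of jumps occur in $[0,t]$. Conditioning on the numbers of jumps of each type shows that $Z_t$ is absolutely continuous.

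Let $F=\bigcup_nF_n$. The drift $b$ vanishes off $F$. Since $\theta\in\mathcal A(F_n)$ for all $n$, with probability at least $2/3$ the path $y+Z$ does not meet $F$ during $[0,1]$. On this event it coincides with $X^y$, whence $P_11_F(y)\le1/3$. On the other hand, $\theta\in\mathcal C(y_n,F_{n+1})$ gives $P_11_F(y_n)>2/3$ for all $n$. As $y_n\to y$, the function $P_11_F$ is discontinuous.
\end{proof}

\begin{rmk}
The construction uses one coordinate as a clock. We do not know whether a counterexample with smooth drift exists for $d=1$. Nor do we have a characterization of the L\'evy processes for which every Feller solution is strong Feller.
\end{rmk}

\end{document}
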